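\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\pmtn}{\mathrm{pmtn}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\lo}{\mathrm{lo}}

\begin{document}

\title{Mean Flow Time Scheduling with Release Times\\ and One or Two Processing Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider minimizing the mean flow time of $n$ preemptive jobs with release times on $m$ identical machines. For integer data and a common processing time $p$, we compute an optimal schedule in deterministic time $mn^{1+o(1)}\log p$, using minimum-cost flows. The earlier algorithm solves a linear program in time $O(n^5m^5)$. For the unit-time open shop with release times we obtain time $mn^{1+o(1)}$, almost linear in the number of operations. We also prove that the preemptive problem becomes unary NP-hard with two distinct processing times, for any fixed ratio between them.
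\end{abstract}

\section{Introduction}

An instance of $P|r_j,\pmtn|\sum C_j$ specifies $m$ identical machines and $n$ jobs, each with a release time $r_j$ and a processing time $p_j$. A job may be interrupted and resumed on any machine. We want to minimize the total completion time, which amounts to minimizing the mean flow time.

Our main subject is the case $p_j=p$. Herrbach and Leung \cite{HL} solved it for two machines in time $O(n\log n)$. Baptiste, Brucker, Chrobak, D\"urr, Kravchenko and Sourd \cite{B+} solved it for arbitrary $m$ in time $O(n^5m^5)$, through a linear program of size $O(mn)$. They raised the question of a faster algorithm that avoids linear programming. Later work extended the linear programming approach to uniform machines \cite{KW} and to other objectives \cite{PBL}. General solvers have improved as well. The program of \cite{B+} has treewidth $O(m)$, and for such programs the randomized solvers of \cite{DLY,GS} need roughly $nm^{2.69}$ time, up to logarithmic factors.

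We give a deterministic algorithm with running time $mn^{1+o(1)}\log p$. Up to the factor $n^{o(1)}\log p$, this is the time needed just to write down that linear program. The algorithm repeatedly improves a schedule by computing a circulation in a network with $O(n\log n)$ arcs. The main step of the analysis shows that one such circulation removes an $\Omega(1/m)$ fraction of the distance to the optimum. With a classical flow subroutine the algorithm is combinatorial, which answers the question of \cite{B+}.

As in \cite{B+}, the result carries over to the open shop $O|r_j,p_{ij}=1|\sum C_j$, in which every job needs one time unit on every machine. A solution lists $mn$ start times, so our bound $mn^{1+o(1)}$ is optimal up to the factor $n^{o(1)}$.

We then ask whether the assumption of a single processing time can be relaxed. With arbitrary processing times the problem is unary NP-hard. This was claimed in \cite{B+} and proved by Bellenguez-Morineau, Chrobak, D\"urr and Prot \cite{BCDP}, who found an error in the original argument. Mnich and van Bevern \cite[Open Problem~9]{MB} asked whether the problem is fixed-parameter tractable in the number of distinct processing times. We show that two distinct values already make it unary NP-hard. Table~\ref{tab} compares the old and new results.

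\begin{table}[htb]
\centering\small
\begin{tabular}{l|l|l}
Problem & Earlier work & This paper\\ \hline
$P2|r_j,\pmtn,p_j=p|\sum C_j$ & $O(n\log n)$ \cite{HL} & \\
$P|r_j,\pmtn,p_j=p|\sum C_j$ & linear program, $O(n^5m^5)$ \cite{B+} & $mn^{1+o(1)}\log p$\\
$O|r_j,p_{ij}=1|\sum C_j$ & the same program \cite{B+} & $mn^{1+o(1)}$\\
$P|r_j,\pmtn,p_j\in\{a,b\}|\sum C_j$ & open, see \cite{MB} & unary NP-hard\\
$P|r_j,\pmtn|\sum C_j$ & unary NP-hard \cite{BCDP} &
\end{tabular}
\caption{Total completion time with release times.}
\label{tab}
\end{table}

\section{Structural Properties}

\paragraph{Basic definitions.}
Until Section~\ref{sec:hard}, all jobs have integer length $p$ and integer release times $r_1\le\dots\le r_n$. We assume $p\ge2$ and $m<n$, since otherwise the greedy schedule defined below is optimal. Arithmetic operations, including integer division, take unit time; all our numbers are polynomially bounded in $n$ and the input values. The optimal value is denoted by $\OPT$.

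\emph{Slot} $t$ is the time unit that starts at the integer $t$, and we identify an interval $[s,t)$ with its set of slots. An \emph{integral schedule} $X$ gives each job $j$ a set $X_j\subseteq[r_j,\infty)$ of $p$ slots, so that no slot is used by more than $m$ jobs. A slot used by $m$ jobs is \emph{full}. The maximal intervals of the sets $X_j$ are called \emph{pieces}. A schedule is stored as the list of its pieces, and their number is its \emph{size}. One sweep assigns the pieces to machines. We write $x^+=\max(x,0)$, and $f(A)=\sum_{t\in A}f(t)$ for a set $A$ of slots.

\paragraph{Integral and irreducible schedules.}
We use two facts from \cite{B+}. Part (a) is what the proof of Lemma~1 there establishes, and part (b) is Theorem~3 there, whose proof preserves integrality.

\begin{lemma}[\cite{B+}]\label{lem:known}
{\rm(a)} If some schedule, not necessarily integral, completes each job $j$ by time $C_j$, then some integral schedule has total completion time at most $\sum C_j$.

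{\rm(b)} There is an optimal schedule $X^*$, with completion times $C^*_j$, that is integral and has the following properties.
\begin{description}
\item{\rm(i)} Every slot of $[r_j,C^*_j)\setminus X^*_j$ is full.
\item{\rm(ii)} For $i<j$, all slots of $X^*_i\setminus X^*_j$ precede all slots of $X^*_j\setminus X^*_i$.
\end{description}
\end{lemma}

The schedule in (a) comes from one minimum-cost flow in Horn's network \cite{Horn}. Cut time at all points $r_j,\lfloor C_j\rfloor,\lceil C_j\rceil$. Job $j$ sends $p$ units to the resulting intervals inside $[r_j,\lceil C_j\rceil)$, paying $1$ per unit in $[\lfloor C_j\rfloor,\lceil C_j\rceil)$ and nothing elsewhere. An interval of length $\ell$ accepts $\ell$ units from each job and $m\ell$ in total. The wrap-around rule turns an integral flow into a schedule.

We fix $X^*$ as in (b). Since all jobs have the same length, (ii) implies $C_1^*\le\dots\le C_n^*$.

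\paragraph{Windows.}
Define
\[
F_j=\max_{a\le j}\Bigl(r_a+\Bigl\lfloor\frac{j-a}{m}\Bigr\rfloor p\Bigr).
\]
These numbers are non-decreasing, $F_j\ge r_j$, and $F_{j+m}=\max(r_{j+m},F_j+p)$. So running each job $j$ in $[F_j,F_j+p)$ is feasible. We call this the \emph{greedy schedule}.

\begin{lemma}\label{lem:window}
$X^*_j\subseteq[F_j-3p,F_j+6p)$ for every job $j$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:3m}
\text{if $t\in X_k^*$, then all jobs $j\le k-3m$ are complete at time $t$.}
\end{equation}
Let $i\le k$ be the first job with $C_i^*>t$. Job $i$ runs in slot $t$. Otherwise, by (i), $m$ later jobs would run in $t$, and by (ii) they would all run in the last slot of $i$ too, which is impossible. Now let $i<j<k$ and $t\notin X_j^*$. By (ii), the slots of $j$ before $t$ belong to $X_i^*$, and those after $t$ belong to $X_k^*$. The set $X_i^*\cup X_k^*$ holds at most $2mp$ units of work, so there are at most $2m$ such jobs $j$. Hence $k-i+1\le3m$, proving (\ref{eq:3m}).

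Let $t\in X_j^*$ and $a\le j$. If $a\le j-3m$, then the jobs $a,\dots,j-3m$ are executed within $[r_a,t)$, so $t\ge r_a+(j-a-3m)p/m$. For larger $a$ the same inequality follows from $t\ge r_a$. Thus $t\ge F_j-3p$.

For the upper bound, take the least $\tau\le r_j$ such that all slots of $[\tau,r_j)$ are full, and let $a\le j$ be the first job with $r_a\ge\tau$. Slot $\tau-1$ is not full, so by (i) fewer than $m$ jobs before $a$ are unfinished at time $\tau$. By (\ref{eq:3m}), at most $j-a+4m$ jobs therefore run in $[\tau,C_j^*)$. All but at most $p$ slots of this interval are full. Hence $m(C_j^*-\tau-p)\le(j-a+4m)p$, and $C_j^*\le r_a+(j-a)p/m+5p\le F_j+6p$.
\end{proof}

From now on we replace $r_j$ by $\max(r_j,F_j-3p)$, and we set $d_j=F_j+6p$. Both sequences are non-decreasing. The greedy schedule and $X^*$ both run job $j$ inside its \emph{window} $I_j=[r_j,d_j)$. Since $F_{j+9m}\ge F_j+9p$,
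\begin{equation}\label{eq:overlap}
\text{every slot belongs to at most $9m$ windows.}
\end{equation}

\paragraph{Framed schedules.}
A \emph{framed schedule} is an integral schedule $X$ together with integers $C_1\le\dots\le C_n$, called its \emph{frame}, such that $X_j\subseteq[r_j,C_j)\subseteq I_j$. Its \emph{cost} is $\sum C_j$, an upper bound on its total completion time. Job $j$ is \emph{alive} in the slots of $[r_j,C_j)$, and it \emph{waits} in those of them that are not in $X_j$.

The next lemma keeps our schedules small. It is proved in the appendix.

\begin{lemma}\label{lem:sparse}
A framed schedule of size $K$ can be converted in time $O(K\log K)$ into one with the same frame and size $O(n)$.
\end{lemma}

\section{A Flow Algorithm for $P|r_j,\pmtn,p_j=p|\sum C_j$}

\paragraph{Zones.}
Fix a framed schedule $(X,C)$ of size $O(n)$. Put $\theta_0=r_1$, $\theta_n=d_n$, and
\[
\theta_j=\min\bigl(d_j,\lfloor(C_j+C_{j+1})/2\rfloor\bigr)\qquad(1\le j<n).
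\]
Let $s_j=\max(\theta_{j-1},r_j)$. Then $s_j\le C_j\le\theta_j$ for all $j$, and $\theta_j\le s_{j+1}$ for $j<n$. We call $Z_j=[s_j,\theta_j)$ the \emph{zone} of $j$, and $j$ the \emph{owner} of its slots. If some job is alive in slot $t$, then $t$ has an owner, namely the first $j$ with $t<\theta_j$.

Each completion time will be allowed to move within its zone. Under this restriction the objective becomes linear.

\begin{lemma}\label{lem:compact}
Let $X'$ be an integral schedule of size $K$ with $X'_j\subseteq[r_j,\theta_j)$ for all $j$. In time $O(K\log K)$ we can compute a framed schedule of size $O(K)$ with frame $C'_j=s_j+|X'_j\cap Z_j|$.
\end{lemma}

\begin{proof}
We treat each zone $Z_j$ separately. Only jobs $k\ge j$ run there. Pair, from left to right, the slots $s\in[s_j,C'_j)\setminus X'_j$ with the equally many slots $t\in X'_j\cap[C'_j,\theta_j)$. For each pair, move $j$ from $t$ to $s$. If $s$ was full, then some job $k>j$ runs in $s$ but not in $t$, and we move it from $s$ to $t$. This is allowed, since $s<t<\theta_j\le C'_k$.

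Over all zones, the pairs form $O(K)$ runs of consecutive pairs in which the sets of jobs at $s$ and at $t$ stay the same. We use one job $k$ for a whole run. To find it, sweep $s$ and $t$ to the right and maintain the difference of the two sets.
\end{proof}

\paragraph{The network.}
We let the symbol $0$ stand for idleness. For a slot $t$, let $\In(t)$ consist of $0$ and all jobs $i$ with $t\in[r_i,\theta_i)\setminus X_i$. Let $\Out(t)$ consist of the jobs running in $t$, together with $0$ if $t$ is not full. Cutting the zones at all release times and all endpoints of pieces gives $O(n)$ \emph{cells}. On each cell $J$ the owner and the sets $\In$ and $\Out$ are constant.

The network has nodes $0,1,\dots,n$ and two nodes $J^-,J^+$ for each cell. The arcs of cell $J$ are:
\begin{itemize}
\item $J^-\to J^+$, of capacity $|J|$ and cost $0$;
\item $i\to J^-$ for $i\in\In(J)$, of infinite capacity, with cost $1$ if $i$ owns $J$ and $0$ otherwise;
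\item $J^+\to k$ for $k\in\Out(J)$, of infinite capacity, with cost $-1$ if $k$ owns $J$ and $0$ otherwise.
\end{itemize}
A unit of flow along $i\to J^-\to J^+\to k$ means that $i$ replaces $k$ in one slot of $J$, and different units use different slots. In this way an integral circulation defines a schedule $X'$ as in Lemma~\ref{lem:compact}. The cost of the circulation is $\sum_j(|X'_j\cap Z_j|-|X_j\cap Z_j|)$.

Let $-\Gamma_0\le0$ be the minimum cost of a circulation. Let $\omega=\sum_j|[s_j,C_j)\setminus X_j|$ be the number of slots whose owner waits, and put $\Gamma=\Gamma_0+\omega$. By Lemma~\ref{lem:compact}, a circulation of cost $-g$ lowers the cost of the framed schedule by $g+\omega$.

We compute flows with the algorithm of van den Brand et al.\ \cite{vdB}. On a network with $E$ arcs, integer demands and capacities of absolute value at most $U$, and costs in $\{-1,0,1\}$, it finds an integral minimum-cost flow deterministically in time $E^{1+o(1)}\log(2U)$.

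\begin{lemma}\label{lem:round}
In time $n^{1+o(1)}$ we can compute a framed schedule of size $O(n)$ and cost at most $\sum C_j-\Gamma/2$.
\end{lemma}

\begin{proof}
We first reduce the number of arcs. Only $O(n)$ arcs have nonzero cost or touch node $0$. The other arcs leaving job $i$ go to the cells of $[r_i,s_i)\setminus X_i$, and the other arcs entering it come from the cells of $[r_i,s_i)\cap X_i$. Over all jobs, these sets form $O(n)$ ranges of consecutive cells. Build a balanced binary tree directed towards the leaves $J^-$, and another directed away from the leaves $J^+$, using arcs of cost $0$ and infinite capacity. Each range is then represented by $O(\log n)$ arcs to or from tree nodes. This gives an equivalent network with $E=O(n\log n)$ arcs.

Next we reduce the capacities. If there is no negative cycle, we use the zero circulation. Otherwise let $\Lambda$ be the largest number such that the arcs of capacity at least $\Lambda$ contain a negative cycle. Binary search over the capacities finds $\Lambda$ with $O(\log n)$ unit-capacity circulation problems. Clearly $\Gamma_0\ge\Lambda$. Some optimal circulation is a sum of at most $E$ simple negative cycles, each of cost at least $-n$ and each carrying an integer flow of at most $\Lambda$. Rounding these flows down to multiples of $\Delta=\lceil\Lambda/(2En)\rceil$ loses at most $En(\Delta-1)\le\Gamma_0/2$. So we cap all capacities at $E\Lambda$, divide by $\Delta$, round down, and solve the resulting problem, whose capacities are at most $2E^2n$. Multiplied by $\Delta$, its solution has cost at most $-\Gamma_0/2$.

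Decompose the flow in each tree from the root down, splitting at most one amount at each node. This yields $O(n\log n)$ triples (job, cell, amount). In each cell, place the entering amounts side by side from the left, and do the same with the leaving amounts. The schedule $X'$ so obtained has size $O(n\log n)$. Finally apply Lemmas~\ref{lem:compact} and~\ref{lem:sparse}.
\end{proof}

\paragraph{Distance to the optimum.}
The network permits only one exchange per slot, and a job with an empty zone cannot change its completion time at all. Nevertheless, $\Gamma$ is large whenever the schedule is far from optimal.

\begin{theorem}\label{thm:gap}
$\sum_j C_j-\OPT\le46m(\Gamma+n^2)$.
\end{theorem}

The proof is a Lagrangian argument. From the dual of the circulation problem we derive a price for each slot. We then show that, at these prices, no job gains much by switching from $X_j$ to $X_j^*$.

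Take the residual network of an optimal circulation, in the original network without the trees. Let $\pi(x)$ be the least cost of a path, possibly empty, that starts at node $x$. Every arc of nonzero cost touches a job, so $-2n\le\pi(x)\le0$. Put $v_i=\pi(i)-\pi(0)$ for $0\le i\le n$. These are integers with $v_0=0$ and $v_i\le2n$.

For a slot $t$ with owner $j$, let $v_j^t=v_j-1$ and $v_i^t=v_i$ for $i\ne j$, and define
\[
\sigma(t)=\Bigl(\max_{i\in\In(t)}v_i^t-\min_{k\in\Out(t)}v_k^t\Bigr)^+ .
\]
The arcs of infinite capacity give $\sigma(t)\le(\pi(J^-)-\pi(J^+))^+$ for $t\in J$. By complementary slackness, $\sum_J|J|\,(\pi(J^-)-\pi(J^+))^+=\Gamma_0$. Set $\gamma(t)=\sigma(t)+1$ if the owner waits in $t$, and $\gamma(t)=\sigma(t)$ otherwise. Then $\sum_t\gamma(t)\le\Gamma$.

Now let $t$ be any slot. Let $W(t)$ be the maximum of $v_i$ over $i=0$ and the waiting jobs, and let $R(t)$ be the minimum of $v_k$ over $\Out(t)$. List the values $v_i$ of the alive jobs together with $m+1$ zeros. Denote the $m$-th largest entry by $\hi(t)$ and the $(m+1)$-st largest by $\lo(t)$; both are non-negative. If we mark the running jobs and one zero for each idle machine, then $m$ entries are marked, $R$ is the smallest marked entry, and $W$ is the largest unmarked one. Therefore
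\begin{equation}\label{eq:hilo}
\min(R,W)\le\lo\le W,\qquad R\le\hi\le\max(R,W).
\end{equation}

With $C_0=r_1$ and $C_{n+1}=\infty$, consider the intervals just before and just after $C_i$:
\[
L_i=[\max(C_{i-1},r_i),C_i),\qquad U_i=[C_i,\min(C_{i+1},d_i)).
\]
The $L_i$ are pairwise disjoint, and so are the $U_i$. We define three error terms:
\begin{itemize}
\item $\alpha(t)=(W(t)-R(t))^+$ for every slot $t$;
\item $\beta(t)=1$ if $t\in L_i$ and $\lo(t)\ge v_i$ for some $i$, and $\beta(t)=0$ otherwise;
\item $\eta(t)=(v_i-1-\hi(t))^+$ if $t\in U_i$, and $\eta(t)=0$ outside these intervals.
\end{itemize}

\begin{claim}\label{cl:errors}
$\sum_t\alpha(t)\le\Gamma$ and $\sum_t(\beta(t)+\eta(t))\le2\Gamma+2n^2$.
\end{claim}

\begin{proof}
Let $t$ be a slot with owner $i$. There are three cases.

If $t<C_i$ and $i$ runs in $t$, then $\sigma\ge W-\min(R,v_i-1)$. Since $W\ge\lo$, we get $\gamma\ge\max(\alpha,\beta)$.

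If $t<C_i$ and $i$ waits in $t$, then $\sigma\ge\alpha-1$, so again $\gamma=\sigma+1\ge\max(\alpha,\beta)$.

If $t\ge C_i$, then $i$ is not alive but belongs to $\In(t)$, so $\sigma\ge\max(W,v_i-1)-R$. Since $R\le\hi$, we get $\gamma\ge\max(\alpha,\eta)$.

In a slot without an owner no job is alive and $\alpha=0$. This proves the first inequality.

Within $L_i$, and within $U_i$, the set of alive jobs can only grow with $t$. So $\beta$ is non-decreasing on $L_i$ and $\eta$ is non-increasing on $U_i$. The suffix $[s_i,C_i)$ contains at least half of $L_i$, and the prefix $[C_i,\theta_i)$ contains at least $\lfloor|U_i|/2\rfloor$ slots of $U_i$. As $\eta\le2n$, it follows that $\beta(L_i)+\eta(U_i)\le2\gamma(Z_i)+2n$. Summing over $i$ gives the second inequality.
\end{proof}

Define the \emph{price} of slot $t$ to be $y(t)=\hi(t)$ if $C_j\le t<C_j^*$ for some job $j$, and $y(t)=\lo(t)$ otherwise. Both $C$ and $C^*$ are non-decreasing, so $y(t)=\lo(t)$ whenever $C_k^*\le t<C_k$ for some job $k$. By (\ref{eq:hilo}),
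\begin{equation}\label{eq:price}
y(t)\le v_i+\alpha(t)\ \text{ if $i$ runs in $t$},\qquad
y(t)\ge v_i-\alpha(t)\ \text{ if $i$ waits in $t$}.
\end{equation}

\begin{claim}\label{cl:job}
For every job $j$,
\[
C_j+y(X_j)\le C_j^*+y(X_j^*)+3\alpha(I_j)+\beta(I_j)+\eta(I_j).
\]
\end{claim}

\begin{proof}
We maintain a time $c$ and a set $Y\subseteq[r_j,c)\subseteq I_j$ of $p$ slots, starting from $c=C_j^*$ and $Y=X_j^*$. We move $c$ to $C_j$ in steps and bound the increase of $c+y(Y)$. Each step trades slots with one of the sets $X_i$, using $|X_i\setminus Y|=|Y\setminus X_i|$.

\emph{Case $C_j^*>C_j$.} While $c>C_j$, let $i\ge j$ be the last job with $C_i<c$. Let $P=Y\cap[C_i,c)$. This set is disjoint from $X_i$, so we can choose $Q\subseteq X_i\setminus Y$ with $|Q|=|P|$. Replace $P$ by $Q$ in $Y$, and replace $c$ by $C_i$. The invariant is preserved because $r_i\ge r_j$.

We have $P\subseteq U_i$, and $y=\hi$ on $P$, so $y(P)\ge(v_i-1)|P|-\eta(P)$. By (\ref{eq:price}), $y(Q)\le v_i|Q|+\alpha(Q)$. Since $c$ drops by at least $|P|$, the step increases $c+y(Y)$ by at most $\eta(P)+\alpha(Q)$. A slot that leaves $Y$ is at or beyond the new value of $c$ and never returns. So the sets $P$ of different steps are disjoint, and so are the sets $Q$. The total increase is at most $\alpha(I_j)+\eta(I_j)$.

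\emph{Case $C_j^*<C_j$.} While $c<C_j$, let $i\le j$ be the first job with $C_i>c$. Let $A=[c,C_i)$ and $P=X_i\cap A$. The set $P$ is disjoint from $Y$, so we can choose $Q\subseteq Y\setminus X_i$ with $|Q|=|P|$. Replace $Q$ by $P$ in $Y$, and replace $c$ by $C_i$.

We have $A\subseteq L_i$, and $y=\lo$ on $A$. For $t\in A$,
\[
1+y(t)-v_i\le\alpha(t)+\beta(t)\ \text{ if $t\in P$},\qquad
1\le\alpha(t)+\beta(t)\ \text{ if $t\notin P$}.
\]
Indeed, if $\beta(t)=1$, the first inequality is (\ref{eq:price}) and the second is trivial. If $\beta(t)=0$, then $y(t)\le v_i-1$. This gives the first inequality, and together with (\ref{eq:price}) it gives the second.

Job $i$ waits in all slots of $Q$, because $r_i\le r_j$. Hence $y(Q)\ge v_i|Q|-\alpha(Q)$, and the step increases $c+y(Y)$ by
\[
|A|+y(P)-y(Q)\le\alpha(A)+\beta(A)+\alpha(Q).
\]
The intervals $A$ of different steps are disjoint. So are the sets $Q$, since a slot before $c$ never enters $Y$. The total increase is at most $2\alpha(I_j)+\beta(I_j)$.

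In both cases, and trivially when $C_j^*=C_j$, we end with $c=C_j$ and $Y\subseteq[r_j,C_j)$. Job $j$ runs in $X_j\setminus Y$ and waits in $Y\setminus X_j$, and these sets have equal size. By (\ref{eq:price}), $y(X_j)\le y(Y)+\alpha(I_j)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
If slot $t$ is not full in $X$, then $R(t)\le0$, and so $y(t)\le R(t)+\alpha(t)\le\alpha(t)$. Since $y\ge0$, this gives $\sum_j\bigl(y(X_j^*)-y(X_j)\bigr)\le m\sum_t\alpha(t)$. We sum Claim~\ref{cl:job} over all jobs and apply (\ref{eq:overlap}) and Claim~\ref{cl:errors}:
\[
\sum_j(C_j-C_j^*)\le m\Gamma+9m(3\Gamma+2\Gamma+2n^2)\le46m(\Gamma+n^2).\qedhere
\]
\end{proof}

\paragraph{The algorithm.}
The term $n^2$ comes from rounding the midpoints $\theta_j$, and a finer time unit makes it harmless. The complete algorithm is as follows.
\begin{enumerate}
\item Multiply $p$ and all release times by $M=92mn^2$. Compute the windows and the greedy schedule, framed by its completion times.
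\item Apply Lemma~\ref{lem:round} repeatedly, $\lceil184m\ln(3np)\rceil+1$ times, where $p$ is the original length.
\item Divide all times by $M$, and round the schedule using Lemma~\ref{lem:known}(a).
\end{enumerate}

\begin{theorem}\label{thm:main}
This algorithm solves $P|r_j,\pmtn,p_j=p|\sum C_j$ exactly, in deterministic time $mn^{1+o(1)}\log p$.
\end{theorem}

\begin{proof}
Here $p$ and $\OPT$ refer to the original instance. Let $D$ be the current cost minus $M\cdot\OPT$. Initially $D\le3npM$, by Lemma~\ref{lem:window}, and $D$ never increases. While $D\ge M$, Theorem~\ref{thm:gap} gives $\Gamma\ge D/(92m)$, so one round multiplies $D$ by at most $1-1/(184m)$. Hence $D<M$ after Step~2. Step~3 thus returns an integral schedule of value less than $\OPT+1$. This value and $\OPT$ are integers, so they are equal.

Step~1 takes time $O(n\log n)$, and Step~2 takes time $mn^{1+o(1)}\log p$. By (\ref{eq:overlap}), each of the $O(n)$ intervals in the network of Step~3 is adjacent to at most $9m$ jobs. After discarding intervals adjacent to no job, this network has $O(mn)$ arcs, and its demands and capacities are $O(np)$. Since $m<n$, Step~3 also takes time $mn^{1+o(1)}\log p$.
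\end{proof}

Other flow subroutines can be substituted. The cost-scaling method of Goldberg and Tarjan \cite{GT} needs $O(VE\log^2V)$ time for $V$ nodes, $E$ arcs and unit costs, and gives a combinatorial algorithm with running time $mn^2\log^{O(1)}n\cdot\log p$. The recent preprint \cite{NL} solves minimum-cost flow in expected time $E\log^{O(1)}(EU)$ for such costs, and gives expected time $mn\log^{O(1)}(np)$.

\begin{corollary}
The problem $O|r_j,p_{ij}=1|\sum C_j$ with integer release times can be solved in deterministic time $mn^{1+o(1)}$.
\end{corollary}

\begin{proof}
If $m\ge n$, run job $j$ in each slot $t\in[r_j,r_j+m)$ on machine $(j+t)\bmod m$. Otherwise we use the reduction of \cite{BJJ}. Every open-shop schedule is a preemptive schedule with $p=m$. Conversely, an optimal integral schedule for $p=m$ defines a bipartite graph between jobs and slots, with $mn$ edges and maximum degree $m$. Its edges can be colored with $m$ colors in time $O(mn\log 2m)$ \cite{COS}. Each job sees every color once, so the colors can serve as machines.
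\end{proof}

\section{Unary NP-Hardness for Two Processing Times}\label{sec:hard}

We now show that Theorem~\ref{thm:main} has no polynomial-time analogue for two job lengths, unless $\mathrm{P}=\mathrm{NP}$. In this section time is continuous.

\begin{theorem}
For every fixed rational $\rho>1$, the problem $P|r_j,\pmtn|\sum C_j$ is strongly NP-hard on instances with only two processing times $a$ and $b=\rho a$.
\end{theorem}

\begin{proof}
We reduce from {\sc 3-Partition} \cite{GJ}. We are given integers $x_1,\dots,x_{3k}$ and $B$, with $B/4<x_i<B/2$ and $\sum x_i=kB$. The question is whether the indices can be split into sets $S_0,\dots,S_{k-1}$ of sum $B$ each. We may assume that $B$ and all $x_i$ are multiples of $k+1$.

Let $T=kB$. For $0\le\ell<k$ we call $[\ell B,(\ell+1)B]$ \emph{band} $\ell$. The function
\[
h(w)=\frac1{k+1}\sum_{\ell=1}^k\min(w,\ell B)
\]
is affine on each band, with slope strictly between $0$ and $1$, and it is constant for $w\ge T$. Let $z_1,\dots,z_{3k}$ list the three numbers $\ell B,\ell B,(\ell+1)B$ for each band $\ell$. Let $H(t)$ count the indices $q$ with $z_q>t$. Inside band $\ell$ we have $H(t)=3(k-1-\ell)+1$.

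Write $\rho=\rho_1/\rho_2$ with positive integers $\rho_1,\rho_2$, and set $a=\rho_2(3k+2)T$ and $b=\rho_1(3k+2)T$. For each $i$, put $c_i=a+(i+1)T$, $e_{i,-1}=0$, and $e_{i,\ell}=\ell B+x_i$ for $0\le\ell<k$. Define the \emph{gaps}
\[
G_{i,\ell}=\bigl[\,c_i+e_{i,\ell-1}+h(e_{i,\ell})-h(e_{i,\ell-1}),\ c_i+e_{i,\ell}\bigr)\qquad(0\le\ell<k).
\]
They are disjoint and have integer endpoints, and $G_{i,\ell}\subseteq[c_i,c_i+T)$. All the intervals $[c_i,c_i+T)$ lie between $a+2T$ and $T'=a+(3k+2)T$. Note that $T'\le\min(2a,b)$.

We describe a job by its \emph{nominal interval} $[r_j,r_j+p_j)$. The jobs come in groups of three kinds.
\begin{description}
\item[Item groups:] for each $i$, the \emph{long job} $[c_i-b,c_i)$ and the job $[c_i,c_i+a)$.
\item[Overload groups:] for each $q$, the jobs $[z_q-a,z_q)$, $[0,a)$ and $[a,2a)$.
\item[Gap groups:] for each gap $[s,t)$, the jobs $[s-2a,s-a)$, $[s-a,s)$ and $[t,t+a)$.
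\end{description}
The number of machines equals the number of groups, $m=6k+3k^2$. All numbers are polynomial in $k$ and $B$, and a common shift makes the release times non-negative.

Let $N(t)$ be the number of nominal intervals containing $t$. Then $N=m+H$ on $[0,T)$, $N=m-1$ in the gaps, $N=m$ in the rest of $[0,T')$, and $N\le m$ elsewhere. Let $w_j=C_j-r_j-p_j$ be the waiting time of job $j$. We claim that a 3-partition exists if and only if some schedule satisfies
\begin{equation}\label{eq:target}
\sum_jw_j\le\sum_q\bigl(z_q+h(z_q)\bigr).
\end{equation}

$(\Rightarrow)$ Start with all jobs in their nominal intervals. For each $\ell$, let the three long jobs of $S_\ell$ wait throughout $[0,\ell B)$, and then one after another in band $\ell$, job $i$ for time $x_i$. Exactly $H(t)$ jobs wait at each $t\in[0,T)$, which removes the overload.

The long job $i\in S_\ell$ now also runs in $[c_i,c_i+e_{i,\ell})$, and these intervals are disjoint. In the gaps it uses the idle machine. For the remaining $h(e_{i,\ell})$ time units it preempts one fixed job with nominal interval $[a,2a)$. That job makes up its loss after time $2a$, when its own group needs no other machine. The total waiting time is the sum of $e_{i,\ell}+h(e_{i,\ell})$ over all $\ell$ and $i\in S_\ell$. In each band $h$ is affine, and the three numbers $e_{i,\ell}$ have the same sum as the three numbers $z_q$. So (\ref{eq:target}) holds with equality.

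$(\Leftarrow)$ Take a schedule satisfying (\ref{eq:target}), and let $Q$ be the set of jobs whose nominal intervals meet $[0,T)$. At each $t\in[0,T)$ at least $H(t)$ jobs of $Q$ wait. Integrating over $[0,\ell B)$ gives
\begin{equation}\label{eq:bands}
\sum_{j\in Q}\min(w_j,\ell B)\ge\sum_q\min(z_q,\ell B)\qquad(0\le\ell\le k).
\end{equation}
In particular, $\sum_{j\in Q}h(w_j)\ge\sum_qh(z_q)$.

Let $f_j(w)$ be the measure of the times $t\in[r_j+p_j,r_j+p_j+w)$ with $N(t)\ge m$. At any time $t$, the number of waiting jobs is at least $N(t)-m$ plus the number of unfinished jobs whose nominal intervals have ended. Integrating over the times with $N(t)\ge m$, we obtain
\begin{equation}\label{eq:wait}
\sum_jw_j\ge\sum_qz_q+\sum_{j\in Q}f_j(w_j).
\end{equation}

We compare $f_j$ with $h$. If $j\in Q$ has length $a$, then its nominal interval ends in $(0,a+T)$, at least $T$ before any gap. So $f_j(w)\ge\min(w,T)>h(w)$ for all $w>0$. Now let $j$ be the long job $i$. On each interval $[e_{i,\ell-1},e_{i,\ell}]$, the function $f_j$ has slope $1$ and then slope $0$, and it agrees with $h$ at both ends. It therefore exceeds $h$ strictly in between. It also exceeds $h$ strictly after $e_{i,k-1}$, since it has slope $1$ up to $T$ and $h$ is constant afterwards.

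Thus $f_j\ge h$ for all $j\in Q$. Together with (\ref{eq:target}) and (\ref{eq:wait}), this forces equality in (\ref{eq:bands}) for every $\ell$, and $f_j(w_j)=h(w_j)$ for every $j\in Q$. So the only jobs of $Q$ that wait are long jobs, and long job $i$ waits either $0$ or some $e_{i,\ell}$. Let $S_\ell$ be the set of indices $i$ for which it waits $e_{i,\ell}$. Subtracting the equality (\ref{eq:bands}) for $\ell$ from the one for $\ell+1$ yields
\[
\sum_{i\in S_\ell}x_i+B\sum_{\ell'>\ell}|S_{\ell'}|=B+3B(k-1-\ell).
\]
A set of sum $B$ has exactly three elements. So, by downward induction from $\ell=k-1$, every $S_\ell$ has sum $B$ and three elements. These disjoint sets form a 3-partition.
\end{proof}

\section{Final Remarks}

The complexity of $P|r_j,\pmtn|\sum C_j$ is now determined for every number of distinct processing times: it is polynomial for one and unary NP-hard for two or more. Our reduction uses an unbounded number of machines.

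The running time is almost optimal for the open shop. For identical machines it is almost optimal when $m\log p=n^{o(1)}$. One would like time $n^{1+o(1)}$ for all $m$, as is known for $m=2$, and we have not achieved this. The factor $m$ enters through Theorem~\ref{thm:gap}, since a round changes only one job in each slot. Our bound is also not strongly polynomial, whereas the algorithm of \cite{B+} is.

\begin{thebibliography}{99}\small
\bibitem{B+} P.~Baptiste, P.~Brucker, M.~Chrobak, C.~D\"urr, S.~A.~Kravchenko, F.~Sourd. The complexity of mean flow time scheduling problems with release times. \emph{J. Scheduling} 10, 2007. Numbering as in arXiv:cs/0605078.
\bibitem{BCDP} O.~Bellenguez-Morineau, M.~Chrobak, C.~D\"urr, D.~Prot. A note on NP-hardness of preemptive mean flow-time scheduling for parallel machines. \emph{J. Scheduling} 18, 2015.
\bibitem{vdB} J.~van den Brand, L.~Chen, R.~Kyng, Y.~P.~Liu, R.~Peng, M.~Probst Gutenberg, S.~Sachdeva, A.~Sidford. A deterministic almost-linear time algorithm for minimum-cost flow. \emph{FOCS} 2023. arXiv:2309.16629.
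\bibitem{BJJ} P.~Brucker, B.~Jurisch, M.~Jurisch. Open shop problems with unit time operations. \emph{Z. Oper. Res.} 37, 1993.
\bibitem{COS} R.~Cole, K.~Ost, S.~Schirra. Edge-coloring bipartite multigraphs in $O(E\log D)$ time. \emph{Combinatorica} 21, 2001.
\bibitem{DLY} S.~Dong, Y.~T.~Lee, G.~Ye. A nearly-linear time algorithm for linear programs with small treewidth. \emph{STOC} 2021.
\bibitem{GJ} M.~R.~Garey, D.~S.~Johnson. \emph{Computers and Intractability}. Freeman, 1979.
\bibitem{GT} A.~V.~Goldberg, R.~E.~Tarjan. Finding minimum-cost circulations by successive approximation. \emph{Math. Oper. Res.} 15, 1990.
\bibitem{GS} Y.~Gu, Z.~Song. A faster small treewidth SDP solver. arXiv:2211.06033, 2022.
\bibitem{HL} L.~A.~Herrbach, J.~Y.-T.~Leung. Preemptive scheduling of equal length jobs on two machines to minimize mean flow time. \emph{Oper. Res.} 38, 1990.
\bibitem{Horn} W.~A.~Horn. Some simple scheduling algorithms. \emph{Naval Res. Logist. Quart.} 21, 1974.
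\bibitem{KW} S.~A.~Kravchenko, F.~Werner. Preemptive scheduling on uniform machines to minimize mean flow time. \emph{Comput. Oper. Res.} 36, 2009.
\bibitem{NL} Maximum flow and minimum-cost flow in near-linear time. Preprint, arXiv:2612.21496, 2026.
\bibitem{MB} M.~Mnich, R.~van Bevern. Parameterized complexity of machine scheduling: 15 open problems. \emph{Comput. Oper. Res.} 100, 2018.
\bibitem{PBL} D.~Prot, O.~Bellenguez-Morineau, C.~Lahlou. New complexity results for parallel identical machine scheduling problems with preemption, release dates and regular criteria. \emph{European J. Oper. Res.} 231, 2013.
\bibitem{Ryser} H.~J.~Ryser. Combinatorial properties of matrices of zeros and ones. \emph{Canad. J. Math.} 9, 1957.
\bibitem{Sahni} S.~Sahni. Preemptive scheduling with due dates. \emph{Oper. Res.} 27, 1979.
\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem:sparse}}

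Cut time into blocks of $p$ slots. Each interval $[r_j,C_j)$ has between $p$ and $9p$ slots. It therefore meets at most ten blocks, each in a prefix or a suffix. Consider a block met by $k$ of these intervals, and number its slots $0,\dots,p-1$. Call a job \emph{left} if it meets the block in a prefix, possibly the whole block, and \emph{right} otherwise. It suffices to reschedule the block with $O(k)$ pieces, keeping the amount of each job in it.

\paragraph{Separating left and right jobs.}
Let $\lambda(t)$ be the number of left jobs running in slot $t$, and put
\[
\phi_q=\max_{0\le s\le p}\ \sum_{t<s}(\lambda(t)-q)\qquad(q=0,\dots,k).
\]
Suppose $\lambda(s-1)<\lambda(s)$. Then some left job runs in $s$ but not in $s-1$, and we move it to $s-1$. If $s-1$ was full, then some right job runs in $s-1$ but not in $s$, and we move it to $s$. Among the sums defining $\phi_q$, only the one with index $s$ changes, and it grows by one. Before the move it was smaller than one of its two neighbors, because $\lambda(s-1)<q$ or $\lambda(s)>q$. So no $\phi_q$ changes.

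After finitely many moves we reach a non-increasing function $\lambda^*$, for which $\phi_q=\sum_t(\lambda^*(t)-q)^+$. Thus, for $1\le q\le k$, we have $\lambda^*(t)\ge q$ exactly when $t<\phi_{q-1}-\phi_q$. The algorithm does not perform the moves. It reads the numbers $\phi_q$, and hence $\lambda^*$, off the upper convex hull of the prefix sums of $\lambda$.

We now know that the left jobs fit under the capacity function $\lambda^*$, and the right jobs under $\min(k,m-\lambda^*)$. Reversing time turns the second problem into one of the first kind, so we only treat the left jobs.

\paragraph{Scheduling the left jobs.}
We use a greedy rule in the style of Ryser \cite{Ryser} and Sahni \cite{Sahni}. Let $g$ be the remaining capacity, initially $\lambda^*$. Take the jobs in order of increasing length of their prefixes. A job with prefix $[0,D)$ and amount $x>0$ receives the set $Y$ of the $x$ slots of $[0,D)$ with largest $g$, ties being broken to the left. Then $g$ is decreased by one on $Y$.

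This preserves feasibility. Suppose a feasible assignment of the remaining jobs gives the current job a slot $s\notin Y$ and omits a slot $t\in Y$. Since $g(t)\ge g(s)$, either $t$ has spare capacity or some later job uses $t$ but not $s$. We move the current job to $t$, and in the second case we move the later job to $s$.

To count pieces, note that for some $\ell\ge1$ and $\tau\le D$,
\[
Y=\{t<\tau:g(t)\ge\ell\}\cup\{\tau\le t<D:g(t)>\ell\}.
\]
The variation $\sum_{0<t<p}|g(t)-g(t-1)|$ is initially at most $k$. At an endpoint of a piece of $Y$ other than $0$, $\tau$ and $D$, the function $g$ is strictly larger on the side of $Y$. So the update lowers the variation there by one. The endpoints $\tau$ and $D$ raise it by at most one each. Over all left jobs there are therefore at most $3k$ endpoints of the first kind, and at most $6k$ endpoints in all.

\paragraph{Running time.}
Keep the numbers $n_q=|\{t<D:g(t)=q\}|$ as a sequence in a balanced tree with subtree sums. As $D$ grows, it passes untouched steps of $\lambda^*$, which causes $O(k)$ updates in total. One search finds $\ell$ and the number $x'$ of slots with $g=\ell$ that the job takes. Afterwards we add $x'$ to $n_{\ell-1}$, replace $n_\ell$ by $n_\ell-x'+n_{\ell+1}$, delete entry $\ell+1$, and append a zero.

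Keep the steps of $g$ in a second balanced tree that supports addition on a range. For each subtree it stores the maximum, the minimum, and the number of slots attaining the minimum. List the maximal intervals of $\{t<D:g(t)\ge\ell\}$ from the left, counting the slots with $g=\ell$, until $x'$ of them are found. This determines $\tau$. From there, list the maximal intervals of $\{t<D:g(t)>\ell\}$. Each piece costs $O(\log 2k)$ time.

The numbers $k$ of all blocks sum to at most $10n$, and $n\le K$. Including the initial sorting of the pieces, the total time is $O(K\log K)$. \qed

\end{document}
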